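\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Step}{Step}[section]

\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Peaks with a non-zero limiting profile: a short proof]{A short proof of the Mancini--Thizy theorem on peaks with a non-zero limiting profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mancini and Thizy \cite{MT} found positive solutions of a critical Moser-Trudinger equation in the disk which blow up, converge weakly to a non-zero multiple of the first eigenfunction, and have any prescribed limiting energy larger than $4\pi$. We give a short proof of their theorem which needs neither a rescaling around the peak nor an expansion of the bubble. It rests on one elementary lemma, obtained by combining the radial Pohozaev identity with the fact that a convex function lies below its chords. The two other theorems of \cite{MT} follow from the same lemma.
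\end{abstract}

\maketitle

\section*{Introduction}
Let $\Omega$ be the unit disk of $\R^2$ and write $\Delta=-\mathrm{div}(\nabla\cdot)$. This note concerns noncompact families $(u_\gamma)_\gamma$ of solutions of
\begin{equation}\label{General}
\begin{cases}
\Delta u=f_\gamma(x,u)\,,\quad u>0&\text{in }\Omega\,,\\
u=0&\text{on }\partial\Omega\,,
\end{cases}
\end{equation}
where $f_\gamma$ grows like $e^{u^2}$. For a wide class of such nonlinearities, and in general domains, Druet \cite{Druet} showed that if $u_\gamma\rightharpoonup u_\infty$ in $H^1_0$, then along a subsequence the Dirichlet energy lost in the limit is an integer multiple of $4\pi$. For the model case $f_\gamma=\beta_\gamma ue^{u^2}$, energy can be lost only if $u_\infty\equiv0$. This is due to Malchiodi-Martinazzi \cite{MM} in the disk and to Druet-Thizy \cite{DT} in general. Mancini and Thizy \cite{MT} discovered that a suitable linear term allows a peak and a non-zero weak limit to coexist. Our purpose is to give a simpler proof of their result.

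We denote by $\lambda_1<\lambda_2<\cdots$ the radial Dirichlet eigenvalues of $\Delta$ in $\Omega$, and by $v_1,v_2,\dots$ the corresponding radial eigenfunctions, with $\|v_k\|_{L^2}=1$ and $v_k(0)>0$. The main theorem of \cite{MT} reads as follows.

\begin{thm}[Positive case, \cite{MT}]\label{Positive}
Fix $l>0$ and set
\begin{equation}\label{DefLambda}
\bar\lambda_\gamma=\lambda_1-\frac{c}{\gamma}\,,\qquad c=4\pi v_1(0)\sqrt{\frac{\lambda_1}{l}}\,.
\end{equation}
For every $\gamma>0$ with $\bar\lambda_\gamma>0$, there are $\beta_\gamma>0$ and a smooth solution $u_\gamma$ of
\begin{equation}\label{Eq}
\begin{cases}
\Delta u=\bar\lambda_\gamma u+\beta_\gamma ue^{u^2}&\text{in }\Omega\,,\\
u=0&\text{on }\partial\Omega\,,
\end{cases}
\end{equation}
such that $u_\gamma>0$ in $\Omega$ and $u_\gamma(0)=\gamma$. For every choice of such pairs $(\beta_\gamma,u_\gamma)$, as $\gamma\to+\infty$ one has $\beta_\gamma\to0$,
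\begin{equation}\label{Weak}
u_\gamma\rightharpoonup\sqrt{\frac{l}{\lambda_1}}\,v_1\quad\text{weakly in }H^1_0\,,
\end{equation}
and
\begin{equation}\label{Energy}
\int_\Omega|\nabla u_\gamma|^2dx\to4\pi+l\,.
\end{equation}
\end{thm}

Problem \eqref{Eq} comes from the Adimurthi-Druet inequality \cite{AD}. The only earlier proof of Theorem \ref{Positive} that we know is the original one. It rescales $u_\gamma$ to a Liouville bubble, shows by contradiction that $|\log\beta_\gamma|=o(\gamma^2)$, imports a refined expansion of the bubble from \cite{MT2}, propagates it through several intermediate scales, and matches it with an outer expansion. Much of this work serves to decide where the term $\bar\lambda_\gamma u$ is negligible. Refined expansions are also used in \cite{MM}, and in the later works of Grossi-Mancini-Naimen-Pistoia \cite{GMNP} and Naimen \cite{Naimen} on sign-changing solutions with a non-zero weak limit.

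None of these steps is needed here. We write the equation as
\[
\Delta u=K\beta_\gamma ue^{u^2}\,,\qquad K=1+\frac{\bar\lambda_\gamma}{\beta_\gamma}e^{-u^2}\,,
\]
and never estimate the size of $K$. We only use that $K\ge1$ and that $K$ increases with $|x|$. These two facts give explicit inequalities, valid for all values of the parameters (Lemma \ref{Key}). The theorem then follows by testing \eqref{Eq} against $v_1$ and $u_\gamma$. Apart from textbook facts, the only result that we quote is the symmetry theorem of Gidas-Ni-Nirenberg \cite{GNN}. We do not recover the fine pointwise expansions obtained along the way in \cite{MT}.

The proof of Theorem \ref{Positive} is entirely contained in Section \ref{Sec1}. The remaining sections treat the two companion results of \cite{MT}.

\begin{thm}[Nodal case, \cite{MT}]\label{Nodal}
Fix $l>0$ and an integer $k\ge2$. For all large $\gamma$, there are $\bar\lambda_\gamma,\beta_\gamma>0$ and a smooth solution $u_\gamma$ of \eqref{Eq} with $u_\gamma(0)=\gamma$ such that, as $\gamma\to+\infty$,
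\begin{equation}\label{LambdaNodal}
\gamma(\lambda_k-\bar\lambda_\gamma)\to4\pi v_k(0)\sqrt{\frac{\lambda_k}{l}}\,,
\end{equation}
$\beta_\gamma\to0$, $u_\gamma\rightharpoonup\sqrt{l/\lambda_k}\,v_k$ weakly in $H^1_0$, and \eqref{Energy} holds.
\end{thm}

In the last result the nonlinearity is merely continuous, and solutions are understood to be in $C^2(\bar\Omega)$.

\begin{thm}[\cite{MT}]\label{Third}
Let $a,c_0>0$, and let $g:[0,+\infty)\to(0,+\infty)$ be continuous, with $g(s)=e^{s^2-as}$ for $s\ge c_0$. For each $\gamma>0$ there is exactly one pair $(\beta_\gamma,u_\gamma)$ such that $\beta_\gamma>0$ and $u_\gamma$ is a radial solution of
\begin{equation}\label{EqG}
\begin{cases}
\Delta u=\beta_\gamma ug(u)\,,\quad u>0&\text{in }\Omega\,,\\
u=0&\text{on }\partial\Omega\,,
\end{cases}
\end{equation}
with $u_\gamma(0)=\gamma$. As $\gamma\to+\infty$, one has $\beta_\gamma\to\beta_{a/2}$, $u_\gamma\rightharpoonup u_{a/2}$ weakly in $H^1_0$, and
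\begin{equation}\label{EnergyG}
\int_\Omega|\nabla u_\gamma|^2dx\to4\pi+\int_\Omega|\nabla u_{a/2}|^2dx\,.
\end{equation}
\end{thm}

Several ingredients below are borrowed. Estimating radial solutions through differential inequalities in the variable $\log r^2$, which are equalities for the Liouville equation, is the method of Atkinson-Peletier \cite{AP}; see also \cite{AKG,McL}. Lemma \ref{Key} is a variant of their estimates. Bounding the mass of the nonlinearity by the Pohozaev identity, as in \eqref{Upper}, is classical; see \cite[Section 3]{HWZ} for a recent use. For $K\equiv1$ and large $\gamma$, a sharper form of \eqref{Decay} is proved by linearization in \cite[Lemma 5]{MM}. The shooting in $\beta$, the test against $v_1$, the dilation in Section \ref{Sec2} and the matching at a fixed level in Section \ref{Sec3} all come from \cite{MT}. What we add is the chord inequality in \eqref{Chord}, which handles a monotone weight $K$ of any size, and the resulting direct route to the three theorems.

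\section{Proof of Theorem \ref{Positive}}\label{Sec1}
We write $B_r$ for the disk of radius $r$ centered at $0$, and we identify a radial function with its profile in $r=|x|$. Such a function satisfies
\begin{equation}\label{Flux}
-2\pi ru'(r)=\int_{B_r}\Delta u\,dx\,.
\end{equation}
We begin with existence.

\begin{lem}\label{Exist}
For all $\lambda\in(0,\lambda_1)$ and $\gamma>0$, there are $\beta>0$ and a smooth radial solution of $\Delta u=\lambda u+\beta ue^{u^2}$ in $\R^2$ such that $u(0)=\gamma$, $u>0$ in $\Omega$ and $u=0$ on $\partial\Omega$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{Exist}]
For $\beta\ge0$, let $U_\beta$ be the radial solution of this equation with $U_\beta(0)=\gamma$. It is global, because $(U_\beta')^2+\lambda U_\beta^2+\beta e^{U_\beta^2}$ is nonincreasing in $r$, and $M(\beta)=\min_{[0,1]}U_\beta$ is continuous in $\beta$. Since $U_0$ is a positive multiple of $v_1(\sqrt{\lambda/\lambda_1}\,\cdot)$ in $\bar\Omega$, we have $M(0)>0$. If $M(\beta)\ge0$, then Green's formula gives
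\[
(\lambda+\beta)\int_\Omega U_\beta v_1\,dx\le\int_\Omega v_1\Delta U_\beta\,dx=\lambda_1\int_\Omega U_\beta v_1\,dx+2\pi U_\beta(1)v_1'(1)\,,
\]
and so $\beta\le\lambda_1-\lambda$, as $v_1'(1)<0$. Hence $M(\lambda_1)<0$, and $M(\beta)=0$ for some $\beta>0$. For this $\beta$, the function $U_\beta$ is strictly decreasing in $[0,1]$ by \eqref{Flux}, so its first zero is $r=1$.
\end{proof}

The next lemma replaces the blow-up analysis. Estimate \eqref{Decay} is a by-product of its proof, and is used only in Section \ref{Sec3}.

\begin{lem}\label{Key}
Let $\beta,R>0$, and let $u\in C^2(B_R)$ be a positive radial solution of
\[
\Delta u=K\beta ue^{u^2}\quad\text{in }B_R\,,
\]
where $K\ge1$ is a nondecreasing function of $r$. Set $\gamma=u(0)$. Then, for $0<r<R$,
\begin{align}
u(r)\int_{B_r}\beta ue^{u^2}dx&\le4\pi\,,\label{Upper}\\
\gamma\int_{B_r}\Delta u\,dx&\ge4\pi\left(1-e^{-u(r)(\gamma-u(r))}\right),\label{Lower}\\
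\beta r^2u(r)^2e^{\gamma u(r)}&\le4\,,\label{Decay}
\end{align}
and, for $0<\delta\le\gamma/2$,
\begin{equation}\label{Neck}
\int_{\{\delta\le u\le\gamma-\delta\}}\beta ue^{u^2}dx\le\frac{4\pi\gamma^2}{\delta\,(e^{\delta\gamma/2}-1)}\,.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{Key}]
We regard $u$ and
\[
H=\frac1{4\pi}\int_{B_r}\beta e^{u^2}dx\,,\quad N=\frac1{4\pi}\int_{B_r}\beta ue^{u^2}dx\,,\quad P=\frac1{4\pi}\int_{B_r}\Delta u\,dx
\]
as functions of $t=\log r^2$, and denote $d/dt$ by a dot. By the definitions and \eqref{Flux},
\[
\dot H=\frac\beta4e^{t+u^2}\,,\qquad\dot N=u\dot H\,,\qquad\dot P=K\dot N\,,\qquad\dot u=-P\,.
\]
In particular $u$ is decreasing, so that
\begin{equation}\label{Trivial}
uH\le N\le\gamma H\,.
\end{equation}
Differentiating $\dot H$ gives $\ddot H=\dot H-2P\dot N$. As $H$ and $\dot H$ vanish at $-\infty$, we obtain the Pohozaev identity
\[
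H-\dot H=2\int_{-\infty}^tP\,dN\,.
\]
Now view $P$ as a function of the increasing variable $N$. It vanishes at $0$, and its slope $K$ is nondecreasing and at least $1$. Its graph over $[0,N(t)]$ therefore lies above the diagonal and below the chord. Comparing areas, we get
\begin{equation}\label{Chord}
N^2\le H-\dot H\le NP\,.
\end{equation}

The first inequality in \eqref{Chord} and \eqref{Trivial} give $N^2\le H\le N/u$. Hence
\begin{equation}\label{Left}
u^2H\le uN\le1\,,
\end{equation}
which proves \eqref{Upper}. The second inequality in \eqref{Chord} and \eqref{Trivial} give
\begin{equation}\label{Right}
1-\frac{\dot H}{H}\le\gamma P=-\gamma\dot u\,.
\end{equation}
Thus $t+\gamma u-\log H$ is nonincreasing. Its limit at $-\infty$ is $\log(4/\beta)$, since $H\sim\frac\beta4e^{t+\gamma^2}$ there. It follows that
\begin{equation}\label{Mean}
H\ge\frac\beta4e^{t+\gamma u}=e^{u(\gamma-u)}\dot H\,.
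\end{equation}
Inserting \eqref{Mean} in \eqref{Right} proves \eqref{Lower}, and inserting it in \eqref{Left} proves \eqref{Decay}.

Finally, let $\eta=e^{-\delta\gamma/2}$ and let $I$ be the interval of those $t$ for which $\delta\le u\le\gamma-\delta$. In $I$ we have $\dot H\le\eta H$ by \eqref{Mean}. Then \eqref{Right} and \eqref{Left} yield
\[
-\dot u\ge\frac{1-\eta}{\gamma}\qquad\text{and}\qquad\dot N\le\eta uH\le\frac\eta\delta\qquad\text{in }I\,.
\]
By the first bound, the length of $I$ is at most $\gamma^2/(1-\eta)$. Integrating the second bound over $I$ gives \eqref{Neck}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Positive}]
Lemma \ref{Exist} gives the existence statement. Let now $(\beta_\gamma,u_\gamma)$ be any pairs as in the theorem. By \cite[Theorem 1]{GNN}, if $f$ is $C^1$, every positive solution $u\in C^2(\bar\Omega)$ of $\Delta u=f(u)$ which vanishes on $\partial\Omega$ is radial and decreasing. So Lemma \ref{Key} applies to $u_\gamma$ in $\Omega$, with $K=1+\bar\lambda_\gamma\beta_\gamma^{-1}e^{-u_\gamma^2}$. We set
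\begin{equation}\label{DefM}
m_\gamma=\gamma\beta_\gamma u_\gamma e^{u_\gamma^2}\,,\qquad\delta=\gamma^{-1/2}\,,\qquad D_\gamma=\{u_\gamma>\gamma-\delta\}\,,
\end{equation}
so that $D_\gamma$ is a disk centered at $0$. Testing \eqref{Eq} against $v_1$ and $u_\gamma$, and using \eqref{DefLambda}, we find
\begin{align}
c\int_\Omega u_\gamma v_1\,dx&=\int_\Omega m_\gamma v_1\,dx\,,\label{TestV}\\
\int_\Omega|\nabla u_\gamma|^2dx-\bar\lambda_\gamma\int_\Omega u_\gamma^2\,dx&=\int_\Omega\frac{u_\gamma}{\gamma}\,m_\gamma\,dx\,.\label{TestU}
\end{align}
Since $m_\gamma\ge\gamma\beta_\gamma u_\gamma$, \eqref{TestV} shows that $\gamma\beta_\gamma\le c$. In particular $\beta_\gamma\to0$.

\begin{Step}\label{StepUpper}
We have $\int_{D_\gamma}m_\gamma\,dx\le4\pi+o(1)$ and $\int_{\Omega\setminus D_\gamma}m_\gamma\,dx\to0$.
\end{Step}

\begin{proof}[Proof of Step \ref{StepUpper}]
By \eqref{Upper}, the first integral is at most $4\pi\gamma/(\gamma-\delta)$. For the second, we use \eqref{Neck} where $u_\gamma\ge\delta$, and $\gamma\beta_\gamma\le c$ where $u_\gamma<\delta$:
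\[
\int_{\Omega\setminus D_\gamma}m_\gamma\,dx\le\frac{4\pi\gamma^{7/2}}{e^{\sqrt\gamma/2}-1}+\pi c\,\delta e^{\delta^2}\to0\,.\qedhere
\]
\end{proof}

\begin{Step}\label{StepBound}
We have $\|u_\gamma\|_{H^1_0}=O(1)$.
\end{Step}

\begin{proof}[Proof of Step \ref{StepBound}]
Write $u_\gamma=\alpha_\gamma v_1+w_\gamma$, where $\alpha_\gamma=\int_\Omega u_\gamma v_1\,dx$. By Step \ref{StepUpper}, $m_\gamma$ is bounded in $L^1$, so $\alpha_\gamma=O(1)$ by \eqref{TestV}. As $w_\gamma$ is radial and orthogonal to $v_1$, \eqref{TestU} gives
\[
\Big(1-\frac{\lambda_1}{\lambda_2}\Big)\int_\Omega|\nabla w_\gamma|^2dx\le\int_\Omega\big(|\nabla u_\gamma|^2-\lambda_1u_\gamma^2\big)dx\le\int_\Omega m_\gamma\,dx=O(1)\,.\qedhere
\]
\end{proof}

\begin{Step}\label{StepDirac}
For every $\varphi\in C^0(\bar\Omega)$,
\begin{equation}\label{Dirac}
\int_\Omega m_\gamma\varphi\,dx\to4\pi\varphi(0)\qquad\text{and}\qquad\int_\Omega\frac{u_\gamma}{\gamma}\,m_\gamma\,dx\to4\pi\,.
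\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StepDirac}]
By Step \ref{StepBound} and Sobolev's inequality, $u_\gamma$ is bounded in $L^3$. In particular the radius of $D_\gamma$ tends to $0$. Applying \eqref{Lower} at the radius where $u_\gamma=\gamma/2$, we get
\[
4\pi\big(1-e^{-\gamma^2/4}\big)\le\int_{\{u_\gamma>\gamma/2\}}\big(\gamma\bar\lambda_\gamma u_\gamma+m_\gamma\big)dx\le\frac{4\lambda_1}{\gamma}\int_\Omega u_\gamma^3\,dx+\int_\Omega m_\gamma\,dx\,.
\]
Together with Step \ref{StepUpper}, this shows that $\int_{D_\gamma}m_\gamma\,dx\to4\pi$. In $D_\gamma$ we have $\varphi=\varphi(0)+o(1)$ and $u_\gamma/\gamma=1+o(1)$ uniformly, while $\Omega\setminus D_\gamma$ contributes $o(1)$ to both integrals. This proves \eqref{Dirac}.
\end{proof}

We can now conclude. By \eqref{TestV} and \eqref{Dirac},
\[
\int_\Omega u_\gamma v_1\,dx\to\frac{4\pi v_1(0)}{c}=\sqrt{\frac{l}{\lambda_1}}\,.
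\]
Since $\Delta u_\gamma-\bar\lambda_\gamma u_\gamma=m_\gamma/\gamma\to0$ in $L^1$, every weak limit point $u_\infty$ of $(u_\gamma)_\gamma$ in $H^1_0$ solves $\Delta u_\infty=\lambda_1u_\infty$, and therefore equals $\sqrt{l/\lambda_1}\,v_1$. With Step \ref{StepBound}, this proves \eqref{Weak}. By Rellich's theorem $\bar\lambda_\gamma\int_\Omega u_\gamma^2\,dx\to l$, and \eqref{Energy} follows from \eqref{TestU} and \eqref{Dirac}.
\end{proof}

\section{Proof of Theorem \ref{Nodal}}\label{Sec2}
As in \cite{MT}, we continue a positive solution up to its $k$-th zero and dilate. Set $u_\infty=\sqrt{l/\lambda_k}\,v_k$ and $V(r)=u_\infty(0)J_0(\sqrt{\lambda_1}\,r)$, where $J_0$ is the Bessel function. Then $\Delta V=\lambda_1V$ in $\R^2$, the zeros $r_n=\sqrt{\lambda_n/\lambda_1}$ of $V$ are simple, and $V(r_k\,\cdot)=u_\infty$. Moreover $V=(\tilde l/\lambda_1)^{1/2}v_1$ in $\Omega$, where $\tilde l=\int_\Omega|\nabla V|^2dx$.

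Let $\tilde\lambda_\gamma,\tilde\beta_\gamma,\tilde u_\gamma$ be given by Theorem \ref{Positive} for the value $\tilde l$, with $\tilde u_\gamma$ defined in $\R^2$ as in Lemma \ref{Exist}. Define $\tilde m_\gamma$ as in \eqref{DefM}. We have $\tilde u_\gamma\to V$ in $L^2(\Omega)$ and $\tilde u_\gamma(1)=V(1)=0$. Also $\Delta\tilde u_\gamma\to\Delta V$ in $L^1(\Omega)$, so that $\tilde u_\gamma'(1)\to V'(1)$ by \eqref{Flux}. Since $(\tilde\lambda_\gamma,\tilde\beta_\gamma)\to(\lambda_1,0)$, continuous dependence for the Cauchy problem at $r=1$ gives
\begin{equation}\label{Outside}
\tilde u_\gamma\to V\quad\text{in }C^1([1,r_k+1])\,.
\end{equation}
Hence, for large $\gamma$, the function $\tilde u_\gamma$ has a $k$-th zero $R_\gamma$, and $R_\gamma\to r_k$. We set
\[
u_\gamma=\tilde u_\gamma(R_\gamma\,\cdot)\,,\qquad\bar\lambda_\gamma=R_\gamma^2\tilde\lambda_\gamma\,,\qquad\beta_\gamma=R_\gamma^2\tilde\beta_\gamma\,.
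\]
Then $u_\gamma$ solves \eqref{Eq}, $u_\gamma(0)=\gamma$, $\beta_\gamma\to0$, and $u_\gamma\to u_\infty$ in $L^2(\Omega)$. By Theorem \ref{Positive} and \eqref{Outside},
\[
\int_\Omega|\nabla u_\gamma|^2dx=\int_{B_{R_\gamma}}|\nabla\tilde u_\gamma|^2dx\to4\pi+\int_{B_{r_k}}|\nabla V|^2dx=4\pi+l\,.
\]
This gives \eqref{Energy}, and hence the weak convergence in $H^1_0$.

It remains to check \eqref{LambdaNodal}. On the annulus $A=\Omega\setminus B_{1/2}$ we have $\int_A\tilde u_\gamma\,dx\to\int_AV\,dx>0$, whereas $\gamma\tilde\beta_\gamma\int_A\tilde u_\gamma\,dx\le\int_A\tilde m_\gamma\,dx\to0$ by \eqref{Dirac}. Thus $\gamma\tilde\beta_\gamma\to0$, and $\tilde m_\gamma\to0$ uniformly in $[1,r_k+1]$ by \eqref{Outside}. Testing \eqref{Eq} against $v_k$ and using \eqref{Dirac} again, we obtain
\[
\gamma(\lambda_k-\bar\lambda_\gamma)\int_\Omega u_\gamma v_k\,dx=\int_{B_{R_\gamma}}\tilde m_\gamma(x)\,v_k(x/R_\gamma)\,dx\to4\pi v_k(0)\,.
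\]
As $\int_\Omega u_\gamma v_k\,dx\to\sqrt{l/\lambda_k}$, this is \eqref{LambdaNodal}.\qed

\section{Proof of Theorem \ref{Third}}\label{Sec3}
We write $f(s)=sg(s)$ and again start with existence. Since $f$ need not be Lipschitz, we include a proof of uniqueness.

\begin{lem}\label{ExistG}
For each $\gamma>0$, the pair $(\beta_\gamma,u_\gamma)$ of Theorem \ref{Third} exists and is unique. Moreover $\beta_\gamma\le\lambda_1/\inf g<+\infty$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{ExistG}]
The bound follows by testing \eqref{EqG} against $v_1$. By the dilation $U=u_\gamma(\cdot/\sqrt{\beta_\gamma})$, it remains to show that there is exactly one radial solution of $\Delta U=f(U)$, $U(0)=\gamma$, defined up to a first zero.

Extend $f|_{[0,\gamma]}$ continuously to $\R$ by constants. Schauder's fixed point theorem gives a solution of
\begin{equation}\label{Integral}
U(r)=\gamma-\int_0^rs\log\frac rs\,f(U(s))\,ds
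\end{equation}
in $[0,1]$. Since the extension of $f$ is bounded, Peano's theorem continues it to $[0,+\infty)$. The function $-rU'$ is positive and nondecreasing for $r>0$, so $U$ decreases and reaches $0$.

For any such solution, set $\rho=r^2$. Then \eqref{Flux} reads $-4\,dU/d\rho=\rho^{-1}\int_0^\rho f(U)\,d\rho$. Hence $\rho$ is a $C^1$ function of $s=\gamma-U\in[0,\gamma]$, and $z=d\rho/ds$ is positive and satisfies
\[
\frac4{z(s)}=f(\gamma)+\frac{\int_0^s\omega z\,d\sigma}{\int_0^sz\,d\sigma}\,,\qquad\text{where }\omega(\sigma)=f(\gamma-\sigma)-f(\gamma)\,.
\]
If $z_1,z_2$ come from two solutions, subtracting these identities gives
\[
\max_{[0,s]}|z_1-z_2|\le C\max_{[0,s]}|\omega|\,\max_{[0,s]}|z_1-z_2|\,,
\]
with $C$ independent of $s$. As $\omega(0)=0$, we get $z_1=z_2$ in some $[0,s_0]$ with $s_0>0$. For $s\ge s_0$ the denominators are bounded below, so $|z_1-z_2|(s)\le C'\int_0^s|z_1-z_2|\,d\sigma$. By Gronwall's lemma $z_1=z_2$ in $[0,\gamma]$, and the two solutions coincide.
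\end{proof}

Fix $c_1>\max\{c_0,a/2\}$ and, for $\gamma>c_1$, define $r_\gamma$ by $u_\gamma(r_\gamma)=c_1$. To complete the square in the exponent, we set
\[
w=u_\gamma-\frac a2\,,\qquad\Gamma=\gamma-\frac a2\,,\qquad d=c_1-\frac a2\,,\qquad b=\frac\gamma\Gamma\,e^{-a^2/4}\beta_\gamma\,.
\]
In $B_{r_\gamma}$ we then have $0<d<w\le w(0)=\Gamma$ and
\begin{equation}\label{EqW}
\Delta w=Kb\,we^{w^2}\,,\qquad K=\frac{\Gamma u_\gamma}{\gamma w}\le\frac\Gamma w\,.
\end{equation}
Here $K(0)=1$, and $K$ increases with $r$ because $u_\gamma/w=1+a/(2w)$. So Lemma \ref{Key} applies to $w$, and its estimates extend to $r=r_\gamma$ by continuity. Let $P_\gamma=\frac1{4\pi}\int_{B_{r_\gamma}}\Delta u_\gamma\,dx$.

\begin{Step}\label{StepMass}
As $\gamma\to+\infty$, we have $1/P_\gamma=\Gamma+o(1)$ and $\int_{B_{r_\gamma}}u_\gamma\Delta u_\gamma\,dx\to4\pi$.
\end{Step}

\begin{proof}[Proof of Step \ref{StepMass}]
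Let $\delta=\Gamma^{-1/2}$, which is less than $d$ for large $\gamma$, and let $D=\{w>\Gamma-\delta\}$. By \eqref{Upper}, \eqref{Neck} and the bound on $K$ in \eqref{EqW},
\[
\int_D\Delta u_\gamma\,dx\le\frac{4\pi\Gamma}{(\Gamma-\delta)^2}=\frac{4\pi}\Gamma+o(\Gamma^{-2})\,,\qquad\int_{B_{r_\gamma}\setminus D}\Delta u_\gamma\,dx=o(\Gamma^{-2})\,.
\]
On the other hand, $\Gamma P_\gamma\ge1-e^{-d(\Gamma-d)}$ by \eqref{Lower}. Thus $P_\gamma=\Gamma^{-1}+o(\Gamma^{-2})$. Both claims follow, since $u_\gamma\le\gamma$ and $u_\gamma/\Gamma\to1$ uniformly in $D$.
\end{proof}

\begin{Step}\label{StepRadius}
As $\gamma\to+\infty$, we have $\gamma^{-1}\log(\beta_\gamma r_\gamma^2)\to-d$.
\end{Step}

\begin{proof}[Proof of Step \ref{StepRadius}]
We may replace $\beta_\gamma$ by $b$. Estimate \eqref{Decay} at $r_\gamma$ gives $\log(br_\gamma^2)\le-\Gamma d+O(1)$. For the opposite bound, define $\mu>0$ by $b\mu^2\Gamma^2e^{\Gamma^2}=4$. By \eqref{EqW}, $\Delta w\le4/(\Gamma\mu^2)$ in $B_{r_\gamma}$, so $w(r)\ge\Gamma-r^2/(\Gamma\mu^2)$ for $r\le r_\gamma$. For large $\gamma$ this forces $\mu<r_\gamma$ and $w(\mu)\ge\Gamma-1/\Gamma$. Since $-rw'\le2P_\gamma$ in $[\mu,r_\gamma]$ by \eqref{Flux}, Step \ref{StepMass} yields
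\[
\log\frac{r_\gamma^2}{\mu^2}\ge\frac{w(\mu)-d}{P_\gamma}=\Gamma^2-\Gamma d+o(\Gamma)\,.
\]
By the definition of $\mu$, this means that $\log(br_\gamma^2)\ge-\Gamma d+o(\Gamma)$.
\end{proof}

\begin{Step}\label{StepLimit}
As $\gamma\to+\infty$, we have $r_\gamma\to0$, $\beta_\gamma\to\beta_{a/2}$, and $u_\gamma\to u_{a/2}$ pointwise in $\Omega\setminus\{0\}$.
\end{Step}

\begin{proof}[Proof of Step \ref{StepLimit}]
Let $\psi_\gamma\in H^1_0$ solve $\Delta\psi_\gamma=\beta_\gamma f(u_\gamma)\mathbf 1_{\Omega\setminus B_{r_\gamma}}$. This function is radial, nonnegative, and constant in $B_{r_\gamma}$. Since $u_\gamma\le c_1$ outside $B_{r_\gamma}$, \eqref{Flux} shows that $\|\psi_\gamma\|_{C^1(\bar\Omega)}\le C\beta_\gamma$ and that
\begin{equation}\label{Split}
u_\gamma(r)=\psi_\gamma(r)+P_\gamma\log\frac1{r^2}\qquad\text{for }r_\gamma\le r\le1\,.
\end{equation}
At $r=r_\gamma$ the last term lies in $[0,c_1]$. As $\gamma P_\gamma\to1$, it equals $-\gamma^{-1}\log r_\gamma^2+o(1)$. Step \ref{StepRadius} then gives
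\[
C\beta_\gamma\ge\psi_\gamma(0)=c_1+\frac{\log r_\gamma^2}{\gamma}+o(1)=\frac a2-\frac{\log\beta_\gamma}{\gamma}+o(1)\,.
\]
Since $\beta_\gamma$ is bounded above, the right-hand side is at least $a/2+o(1)$, so $\beta_\gamma$ is also bounded away from $0$. Consequently $\psi_\gamma(0)\to a/2$, and $r_\gamma\to0$ by Step \ref{StepRadius}.

By Ascoli's theorem, any sequence $\gamma\to+\infty$ has a subsequence along which $\beta_\gamma\to\beta_\infty>0$ and $\psi_\gamma\to u_\infty\ge0$ uniformly. By \eqref{Split}, $u_\gamma\to u_\infty$ in $\Omega\setminus\{0\}$. Hence $\Delta\psi_\gamma\to\beta_\infty f(u_\infty)$ pointwise there, and boundedly. So $u_\infty$ satisfies \eqref{Integral} with $a/2$ and $\beta_\infty f$ in place of $\gamma$ and $f$. It is therefore a strictly decreasing $C^2$ solution of $\Delta u_\infty=\beta_\infty f(u_\infty)$, with $u_\infty(0)=a/2$ and $u_\infty(1)=0$. By Lemma \ref{ExistG}, $(\beta_\infty,u_\infty)=(\beta_{a/2},u_{a/2})$, whatever the subsequence.
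\end{proof}

Finally, by Steps \ref{StepMass} and \ref{StepLimit} and dominated convergence,
\[
\begin{split}
\int_\Omega|\nabla u_\gamma|^2dx&=\int_{B_{r_\gamma}}u_\gamma\Delta u_\gamma\,dx+\beta_\gamma\int_{\Omega\setminus B_{r_\gamma}}u_\gamma f(u_\gamma)\,dx\\
&\to4\pi+\int_\Omega u_{a/2}\,\Delta u_{a/2}\,dx\,,
\end{split}
\]
which is \eqref{EnergyG}. Thus $u_\gamma$ stays bounded in $H^1_0$, and its pointwise limit $u_{a/2}$ is also its weak limit.\qed

\end{document}
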